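\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cv}{\mathfrak{c}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Relaxation limits for a one-velocity Baer--Nunziato model:\\
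large data, arbitrary relaxation times and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-velocity Baer--Nunziato model with pressure relaxation time $\tau_1$ and temperature relaxation time $\tau_2$, for a class of equations of state containing the perfect and stiffened gases. For $H^s$ data, $s>d/2+1$, arbitrarily far from equilibrium, we construct classical solutions on a time interval independent of $(\tau_1,\tau_2)\in[0,\infty]^2$. The slow variables are Lipschitz functions of the relaxation times on this closed square, with values in $H^{s-2}$. This justifies the pressure limit, the temperature limit and the joint limit at once. The convergence is strong in $H^s$, it holds as long as the limit solution is smooth, and the exponents in the rates are optimal. In particular, we remove the smallness and non-degeneracy assumptions from recent theorems of Burtea, Crin-Barat and Gonin-{}-Joubert.
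\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

Baer and Nunziato \cite{BN} describe a two-phase mixture by giving each phase its own velocity, pressure and temperature. Exchange terms drive these quantities to common values, often much faster than the flow evolves. Replacing some of the exchanges by algebraic constraints produces a hierarchy of reduced models, see \cite{Kapila,FL}. We work on $\R^d$, $d\ge1$, with the one-velocity system of Kapila et al.\ \cite{Kapila}:
\begin{equation}\tag{$BN$}\label{BN}
\left\{
\begin{aligned}
&D_t\alpha_+=\frac{\alpha_+\alpha_-}{\tau_1}\,\delta p,\qquad \alpha_++\alpha_-=1,\\
&\partial_t(\alpha_\pm\rho_\pm)+\Div(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p=0,\\
&\partial_t(\alpha_\pm\rho_\pm e_\pm)+\Div(\alpha_\pm\rho_\pm e_\pm u)+\alpha_\pm p_\pm\Div u
=\mp\frac{\alpha_+\alpha_-}{\tau_1}\,p_-\,\delta p\mp\frac{\delta\theta}{\tau_2}.
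\end{aligned}
\right.
\end{equation}
Here $\alpha_\pm,\rho_\pm,e_\pm,p_\pm,\theta_\pm$ are the volume fractions, densities, internal energies, pressures and temperatures, $u$ is the velocity, $D_t=\partial_t+u\cdot\nabla$, and
\[
\rho=\alpha_+\rho_++\alpha_-\rho_-,\quad p=\alpha_+p_++\alpha_-p_-,\quad
\delta p=p_+-p_-,\quad\delta\theta=\theta_+-\theta_-.
\]
The relaxation times $\tau_1$ and $\tau_2$ are independent parameters.

Let $v_\pm=1/\rho_\pm$. Each phase has a smooth specific entropy $\sigma_\pm(v_\pm,e_\pm)$, defined on an open convex set $\cO_\pm\subset(0,\infty)^2$, and $\theta_\pm\,d\sigma_\pm=de_\pm+p_\pm\,dv_\pm$. We assume throughout that
\begin{equation}\tag{$E$}\label{EOS}
\nabla^2\sigma_\pm<0,\qquad \partial_e\sigma_\pm>0,\qquad
\sigma_\pm\to-\infty\ \text{ at every point of }\partial\cO_\pm .
\end{equation}
For example, \eqref{EOS} holds for $\cv\ln(e-p_\infty v)+R\ln(v-v_*)$ with $\cv,R>0$ and $p_\infty,v_*\ge0$, which is a stiffened gas with covolume. The \emph{perfect gases} correspond to $p_\infty=v_*=0$:
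\begin{equation}\label{perfect}
e_\pm=\cv_\pm\theta_\pm,\qquad p_\pm=R_\pm\rho_\pm\theta_\pm,\qquad R_\pm=(\gamma_\pm-1)\cv_\pm .
\end{equation}

\subsection{Aims of the paper}

When both relaxation times vanish, the expected limit is
\begin{equation}\tag{$K$}\label{K}
\left\{
\begin{aligned}
&\partial_t(\alpha_\pm\rho_\pm)+\Div(\alpha_\pm\rho_\pm u)=0,\\
&\rho D_tu+\nabla p=0,\qquad \rho D_te+p\Div u=0,\\
&p_+=p_-,\qquad\theta_+=\theta_-,
\end{aligned}
\right.
\end{equation}
where $\rho e=\alpha_+\rho_+e_++\alpha_-\rho_-e_-$. When only one of them vanishes, only one constraint appears. Our aim is to justify all these limits by a single estimate.

The structure of hyperbolic systems with one stiff parameter was clarified by Chen, Levermore and Liu \cite{CLL} and by Yong \cite{Yong}. Under his stability condition, Yong justifies asymptotic expansions with initial layers on the interval of existence of the reduced solution, for sufficiently smooth data. Giovangigli and Yong \cite{GY} obtain error estimates for the relaxation of internal energy in gases, including for ill-prepared data. For barotropic versions of \eqref{BN}, the pressure limit is treated in \cite{BCT,BCG1}.

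The closest work is that of Burtea, Crin-Barat and Gonin-{}-Joubert \cite{BCG2}. They consider \eqref{BN} for perfect gases, with $(\tau_1,\tau_2)=(\mu\varepsilon,\mu)$ and $\mu\le1$, and assume
\begin{equation}\label{old}
\gamma_+\neq\gamma_-,\qquad \varepsilon\le\varepsilon_0,\qquad
\|(\delta p,\delta\theta)|_{t=0}\|_{H^{s-1}}\le\eta_0,
\end{equation}
where $\varepsilon_0$ and $\eta_0$ are small. They prove existence in $H^s$ on a time interval independent of $\varepsilon$ and $\mu$. On that interval they prove convergence to \eqref{K}, at the rate $\sqrt\mu$ in $H^{s-1}$ and $\mu$ in $H^{s-2}$. We improve these results as follows.
\begin{itemize}
\item The three assumptions \eqref{old} are removed, and \eqref{perfect} is replaced by \eqref{EOS} (Theorem~\ref{thm:LWP}).
\item The error estimate holds between any two points of $[0,\infty]^2$ (Theorem~\ref{thm:relax}). Each relaxation limit is therefore uniform in the other relaxation time, and the two limits commute.
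\item The convergence holds up to any time before the breakdown of the limit solution, and it is strong in $H^s$ (Theorem~\ref{thm:life}).
\item The exponents in the rates are optimal (Theorem~\ref{thm:sharp}).
\end{itemize}
For perfect gases, the rates of \cite{BCG2} turn out to hold uniformly for all $\varepsilon\in(0,\infty)$, even when $\mu\varepsilon$ does not tend to zero (Corollary~\ref{cor}). As in \cite{BCG2}, we deal with classical solutions in which neither phase vanishes.

We keep two ideas from \cite{BCG2}: the use of slow unknowns whose equations have no stiff term, and the control of the stiff terms in $L^1_T(H^{s-1})$. Our fast unknowns and symmetrizer are different. We write \eqref{BN} as a fluid with two internal variables, in the sense of Coleman and Gurtin \cite{CG}, each of which is moved by one mechanism only. This gives a global symmetrizer which satisfies a condition of Yong's type for each mechanism separately. The stiff terms are then estimated one after the other, starting with the slower one. The dependence on the relaxation times is obtained from a corrector, which we estimate by duality.

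\section{Strategy to reformulate \texorpdfstring{\eqref{BN}}{(BN)}}

\subsection{Choice of the unknowns}

Let $y_\pm=\alpha_\pm\rho_\pm/\rho$ be the mass fractions. We set
\[
y=y_+,\qquad v=1/\rho,\qquad e=y_+e_++y_-e_-,\qquad\sigma=y_+\sigma_++y_-\sigma_-,
\]
and we take as unknown $U=(V,\zeta)$, where
\[
V=(y,v,e,u),\qquad \zeta=(\zeta_1,\zeta_2)=(\alpha_+,\,y_-\sigma_-).
\]
Since $y_\pm v_\pm=\alpha_\pm v$, the Gibbs relations of the two phases give, at fixed $y$,
\begin{equation}\label{gibbs}
\theta_+\,d\sigma=de+p\,dv+v\,\delta p\,d\zeta_1+\delta\theta\,d\zeta_2 .
\end{equation}
The departure from equilibrium is thus measured by $\phi=\nabla_\zeta\sigma(U)$, that is,
\[
\phi_1=\frac{v\,\delta p}{\theta_+},\qquad \phi_2=\frac{\delta\theta}{\theta_+}.
\]
The energy equation of the phase $-$ reads $y_-(D_te_-+p_-D_tv_-)=v\,\delta\theta/\tau_2$, and its left-hand side equals $\theta_-D_t\zeta_2$. Hence \eqref{BN} becomes
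\begin{equation}\label{sys}
D_ty=0,\quad D_tv=v\Div u,\quad D_te=-pv\Div u,\quad D_tu=-v\nabla p,\quad
D_t\zeta_i=\frac{m_i\phi_i}{\tau_i},
\end{equation}
with the positive coefficients $m_1=\alpha_+\alpha_-\theta_+/v$ and $m_2=v\theta_+/\theta_-$. By \eqref{gibbs},
\begin{equation}\label{entropy}
D_t\sigma=\phi_1D_t\zeta_1+\phi_2D_t\zeta_2 .
\end{equation}
We allow $\tau_i=\infty$, with $1/\infty=0$, and we put
\[
\Lambda=\diag(1/\tau_1,1/\tau_2),\qquad r=\Lambda\phi,\qquad \psi=(m_1\phi_1,m_2\phi_2).
\]
With summation over $j=1,\dots,d$, the system \eqref{sys} has the form
\begin{equation}\label{sysU}
\partial_tU+A^j(U)\partial_jU=(0,\Lambda\psi(U)).
\end{equation}
We fix once and for all a constant state $\bar U=(\bar V,\bar\zeta)$ with $\phi(\bar U)=0$ and $\bar u=0$. A bar denotes the value of a quantity at $\bar U$.

\subsection{Global inversion}

For $I\subset\{1,2\}$ we write $\zeta_I=(\zeta_i)_{i\in I}$ and $\phi_I=(\phi_i)_{i\in I}$.

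\begin{prop}\label{prop:inv}
\begin{enumerate}
\item The map $(\alpha_+,v_+,e_+,v_-,e_-,u)\mapsto U$ is a diffeomorphism from $(0,1)\times\cO_+\times\cO_-\times\R^d$ onto an open set $\Omega$. The sections of $\Omega$ at fixed $V$ are convex, and $N:=-\nabla_\zeta^2\sigma$ is positive definite. The map $U\mapsto W:=(V-\bar V,\phi)$ is a diffeomorphism from $\Omega$ onto an open set.
\item If $\mathcal C\subset(0,1)\times\R^{2+d}$ is compact and $\sigma_*\in\R$, then $\{U\in\Omega:V\in\mathcal C,\ \sigma\ge\sigma_*\}$ is compact.
\item Among the states which differ from $U$ only in $\zeta_I$, exactly one satisfies $\phi_I=0$. It is denoted by $\Pi_IU$, it maximizes $\sigma$ among these states, and it depends smoothly on $U$. On compact subsets of $\Omega$, the function $g_I(U)=\sigma(\Pi_IU)-\sigma(U)$ satisfies
\begin{equation}\label{gap}
g_I\asymp|U-\Pi_IU|^2\asymp|\phi_I|^2,\qquad |\nabla g_I|\le C\sqrt{g_I},\qquad
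\partial_{\zeta_i}g_I=-\phi_i\quad(i\in I).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
A nonempty section of $\cO_\pm$ at fixed $v_\pm$ is an interval on which $\sigma_\pm$ increases. By \eqref{EOS}, it has no finite upper endpoint, and $\sigma_\pm\to-\infty$ at its lower endpoint. Thus $e_\pm=\mathsf e_\pm(v_\pm,\sigma_\pm)$ for a smooth function $\mathsf e_\pm$. Its domain is a projection of the hypograph of $\sigma_\pm$, so it is convex. Differentiating twice the identity which defines $\mathsf e_\pm$ gives $\nabla^2\mathsf e_\pm>0$.

1. The inverse map is given by
\[
v_\pm=\alpha_\pm v/y_\pm,\qquad e_-=\mathsf e_-(v_-,\zeta_2/y_-),\qquad e_+=(e-y_-e_-)/y_+ .
\]
Fix $V$. Then $v_+$ is affine in $\zeta$, and $\zeta\mapsto(v_-,\sigma_-)$ is an affine bijection. Hence $e_+$ is defined on a convex set and $\nabla^2_\zeta e_+<0$. As $\cO_+$ is convex and stable under an increase of $e_+$, the section of $\Omega$ is convex. As $\sigma_+$ is concave and $\partial_e\sigma_+>0$, the function $\sigma=\zeta_2+y_+\sigma_+(v_+,e_+)$ has a negative definite Hessian in $\zeta$. Its gradient $\phi$ is therefore injective on the section, which proves the claim on $W$.

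2. On this set, $y_\pm$ are bounded away from zero, so the positive quantities $v_\pm,e_\pm$ are bounded. By concavity $\sigma_+$ and $\sigma_-$ are bounded above. Since $\sigma\ge\sigma_*$, they are also bounded below. By \eqref{EOS}, $(v_\pm,e_\pm)$ stays in a compact subset of $\cO_\pm$, and the claim follows.

3. A maximizer exists by 2. It is the only critical point by 1, and it is smooth by the implicit function theorem. When $U$ ranges over a compact set, the segments $[\Pi_IU,U]$ stay in a compact subset of $\Omega$. Taylor's formula on these segments gives \eqref{gap}, because $g_I\ge0$ vanishes at $\Pi_IU$ and $\Pi_IU$ does not depend on $\zeta_I$.
\end{proof}

\subsection{Symmetrization adapted to both mechanisms}

Let $(\be_1,\be_2)$ be the canonical basis of $\R^2$ and let $\Theta=D_UW$. In the unknown $W$, the system reads
\begin{equation}\label{sysW}
\partial_tW+B^j(W)\partial_jW=\sum_{i=1}^2r_i\,q_i(W),
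\end{equation}
where $B^j=\Theta A^j\Theta^{-1}$ and $q_i=m_i\Theta(0,\be_i)=(0,-m_iN\be_i)$. We split vectors as $w=(w_V,w_\phi)$, with $w_\phi=(w_{\phi_1},w_{\phi_2})$.

\begin{prop}\label{prop:sym}
There is a smooth symmetric positive definite matrix $G(W)$, defined on the whole phase space and independent of $\tau$, such that all the $GB^j$ are symmetric and, locally uniformly in $W$,
\begin{equation}\label{Gq}
Gq_i\cdot w=-m_i\theta_+\,w_{\phi_i}+O(|\phi_i|\,|w|),\qquad i=1,2.
\end{equation}
\end{prop}

The remainder in \eqref{Gq} involves only the component $\phi_i$. This is why the ratio $\tau_1/\tau_2$ will play no role.

\begin{proof}
We use the coordinates $(X,u)$, where $X=(y,\sigma,v,\zeta)$. In these coordinates
\[
e=E(X):=y_+\mathsf e_+\Big(\frac{\zeta_1v}{y_+},\frac{\sigma-\zeta_2}{y_+}\Big)
+y_-\mathsf e_-\Big(\frac{(1-\zeta_1)v}{y_-},\frac{\zeta_2}{y_-}\Big),
\]
and \eqref{gibbs} gives $E_\sigma=\theta_+$, $E_v=-p$ and $E_{\zeta_i}=-\theta_+\phi_i$. Let $G$ be the matrix, in the coordinates $W$, of the quadratic form
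\[
\cG=\nabla^2E(dX,dX)+|du|^2+\kappa\big(dy^2+d\sigma^2+(\delta p)^2d\zeta_1^2\big).
\]

\emph{Positivity.} On vectors with $dy=0$, the chain rule gives
\begin{equation}\label{hess}
\nabla^2E(dX,dX)=\sum_\pm y_\pm\nabla^2\mathsf e_\pm\big((dv_\pm,d\sigma_\pm),(dv_\pm,d\sigma_\pm)\big)-2\,\delta p\,dv\,d\zeta_1 .
\end{equation}
On the kernel of the nonnegative form which multiplies $\kappa$, we have $dy=0$ and $\delta p\,d\zeta_1=0$. By \eqref{hess}, the rest of $\cG$ is positive definite on this kernel. Hence $\cG>0$ near any given state if $\kappa$ is large enough. A partition of unity provides a smooth function $\kappa$ for which $\cG>0$ everywhere.

\emph{Symmetry.} By \eqref{sys} and \eqref{entropy}, the first-order part of the system is
\[
D_t(y,\sigma,\zeta)=0,\qquad D_tv=v\Div u,\qquad D_tu=v\nabla_xE_v .
\]
Let $\mathcal A(\xi)$ be its symbol. For tangent vectors $(X',u')$ and $(X'',u'')$,
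\[
\cG\big((\mathcal A(\xi)-u\cdot\xi)(X',u'),(X'',u'')\big)
=-v\big[(\xi\cdot u')\,dE_v(X'')+(\xi\cdot u'')\,dE_v(X')\big].
\]
This expression is symmetric, and this property does not depend on the coordinates.

\emph{Relaxation.} In the coordinates $(X,u)$, the vector $q_i/m_i$ is $\partial_{\zeta_i}+\phi_i\partial_\sigma$. Since $\delta p=O(|\phi_1|)$, we find
\[
\cG(q_i/m_i,\cdot)=dE_{\zeta_i}+O(|\phi_i|)=-\theta_+\,d\phi_i+O(|\phi_i|).\qedhere
\]
\end{proof}

\subsection{The reduced systems}\label{sec:reduced}

Let $\tau\in[0,\infty]^2$ and $I=I(\tau):=\{i:\tau_i=0\}$. We denote by $(BN_\tau)$ the system \eqref{sys} in which, for $i\in I$, the equation of $\zeta_i$ is replaced by the constraint $\phi_i=0$. For $\tau=(0,0)$, which we abbreviate to $\tau=0$, this is \eqref{K}. For $\tau=(0,\infty)$ it is the five-equation model of \cite{Kapila}, and for $\tau=(0,\tau_2)$ it is that model with heat exchange. For $\tau=(\tau_1,0)$ it has two pressures and one temperature. The identity \eqref{entropy} holds in all cases.

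Each of these systems is symmetric hyperbolic. Indeed, $(BN_\tau)$ says that $\phi_I=0$ and that
\[
Y:=\partial_tW+B^j\partial_jW-\sum_{i\notin I}r_iq_i
\]
lies in the span of $(q_i)_{i\in I}$. By \eqref{Gq}, this means that the components of $GY$ other than those indexed by $\phi_I$ vanish. This is a symmetric system for the remaining components of $W$, so Proposition~\ref{prop:kato} applies.

We denote by $U^\tau[U_0]=(V^\tau[U_0],\zeta^\tau[U_0])$, or simply $U^\tau$, the maximal solution of $(BN_\tau)$ with initial value $\Pi_{I(\tau)}U_0$. For positive relaxation times this initial value is $U_0$. In all cases $V^\tau(0)=V_0$.

\section{Main results}

Let $s>d/2+1$ be a real number. For a compact set $\cK_0\subset\Omega$ and $M>0$, let
\[
\cD(\cK_0,M)=\{U_0:\ U_0(\R^d)\subset\cK_0,\ \|U_0-\bar U\|_{H^s}\le M\}.
\]
Both $\cK_0$ and $M$ are arbitrary, so the initial pressure and temperature differences may be large. All constants may depend on $d$, $s$, $\bar U$ and the equations of state.

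\begin{theorem}[Uniform local well-posedness]\label{thm:LWP}
There exist $T>0$, $C>0$ and a compact set $\cK\subset\Omega$, depending only on $\cK_0$ and $M$, with the following property. For all $\tau\in[0,\infty]^2$ and $U_0\in\cD(\cK_0,M)$, the solution $U^\tau$ exists on $[0,T]$, takes its values in $\cK$, and satisfies $U^\tau-\bar U\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ and
\begin{equation}\label{main1}
\|U^\tau-\bar U\|_{L^\infty_T(H^s)}
+\sum_{i:\,\tau_i>0}\bigg(\frac{\|\phi_i(U^\tau)\|_{L^2_T(H^s)}}{\sqrt{\tau_i}}
+\frac{\|\phi_i(U^\tau)\|_{L^1_T(H^{s-1})}}{\tau_i}\bigg)\le C\|U_0-\bar U\|_{H^s}.
\end{equation}
\end{theorem}

One may replace $\phi_1$ by $\delta p$ and $\phi_2$ by $\delta\theta$ in \eqref{main1}.

Let $\cR\subset[0,\infty]^2$ and $\cB\subset\cD(\cK_0,M)$. We say that $\cR\times\cB$ is \emph{controlled on $[0,T]$} if the solutions $U^\tau[U_0]$, for $(\tau,U_0)\in\cR\times\cB$, exist on $[0,T]$, take their values in a common compact set $\cK\subset\Omega$, and obey a common bound $\|U^\tau-\bar U\|_{L^\infty_T(H^s)}\le M_1$. For instance, $[0,\infty]^2\times\cD(\cK_0,M)$ is controlled on the interval of Theorem~\ref{thm:LWP}. A \emph{rectangle} is a product of two closed subintervals of $[0,\infty]$, neither of which is a point. We use the distance
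\[
\dist(\tau,\tau')=\max_{i=1,2}\Big|\frac1{1+\tau_i}-\frac1{1+\tau_i'}\Big| ,
\]
which is at most $\max_i|\tau_i-\tau_i'|$ for finite relaxation times.

\begin{theorem}[Relaxation limits]\label{thm:relax}
Let $\cR$ be a rectangle and let $\cR\times\cB$ be controlled on $[0,T]$. For all $\tau,\tau'\in\cR$, $U_0\in\cB$ and $s-2\le k\le s$,
\begin{equation}\label{main2}
\|V^\tau-V^{\tau'}\|_{L^\infty_T(H^k)}+\|U^\tau-U^{\tau'}\|_{L^1_T(H^k)}\le C\dist(\tau,\tau')^{\frac{s-k}2}.
\end{equation}
For all $\tau\in\cR$, $U_0,U_0'\in\cB$ and $|k|\le s-1$,
\begin{equation}\label{main3}
\|U^\tau[U_0]-U^\tau[U_0']\|_{L^\infty_T(H^k)}\le C\|U_0-U_0'\|_{H^k}.
\end{equation}
If $\tau=0$, the last norm may be replaced by $\|V_0-V_0'\|_{H^k}$. The constant $C$ depends only on $\cK$, $M_1$, $T$ and $k$.
\end{theorem}

Because of the initial layer, $\zeta^\tau-\zeta^{\tau'}$ need not be small uniformly in time.

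\begin{theorem}[Lifespan and convergence in $H^s$]\label{thm:life}
Let $\tau^*\in[0,\infty]^2$.
\begin{enumerate}
\item If $\{\tau^*\}\times\cB$ is controlled on $[0,T]$, then so is $\cR\times\cB$ for some rectangle $\cR$ which is a neighbourhood of $\tau^*$ in $[0,\infty]^2$.
\item Let $U_0\in\cD(\cK_0,M)$ and suppose that $U^{\tau^*}[U_0]$ exists on $[0,T]$. Then so does $U^\tau[U_0']$ when $\dist(\tau,\tau^*)+\|U_0'-U_0\|_{H^s}$ is small. As this quantity tends to zero, we have for every $t_0\in(0,T)$
\[
\|V^\tau[U_0']-V^{\tau^*}[U_0]\|_{L^\infty(0,T;H^s)}+\|U^\tau[U_0']-U^{\tau^*}[U_0]\|_{L^\infty(t_0,T;H^s)}\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

We turn to lower bounds. By \eqref{hess}, the Hessian of $E$ in $(v,\zeta)$ is positive definite at $\bar U$. Near $\bar U$, the conditions $y=\bar y$, $\sigma=\bar\sigma$, $\phi=0$ therefore define functions $\zeta=\zeta^\eq(v)$ and $p=p^\eq(v)$, and $(p^\eq)'(\bar v)<0$. We set $b_i=(\zeta_i^\eq)'(\bar v)$.

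\begin{theorem}[Optimality of the rates]\label{thm:sharp}
Let $\cK_0$ be a neighbourhood of $\bar U$, let $T$ be given by Theorem~\ref{thm:LWP}, and let $i$ be such that $b_i\ne0$. For every real $k\le s$ there exists $c>0$ such that, for every $\tau\in[0,\infty]^2$ with $0<\tau_i\le1$, some $U_0\in\cD(\cK_0,M)$ with $\phi(U_0)=0$ satisfies
\[
\|V^\tau-V^0\|_{L^\infty_T(H^k)}\ge c\,\tau_i^{\min(1,\frac{s-k}2)} .
\]
\end{theorem}

In the setting of \cite{BCG2}, these results give the following statement.

\begin{cor}[Perfect gases]\label{cor}
Assume \eqref{perfect}, with arbitrary $\gamma_\pm>1$, and let $\{0\}\times\cB$ be controlled on $[0,T]$. There exist $\mu_0,C>0$ such that, for all $\mu\in(0,\mu_0]$, all $\varepsilon\in(0,\infty)$ and all $U_0,U_0'\in\cB$, the solution $U^{(\mu\varepsilon,\mu)}[U_0']$ exists on $[0,T]$ and
\begin{equation}\label{main4}
\|V^{(\mu\varepsilon,\mu)}[U_0']-V^0[U_0]\|_{L^\infty_T(H^k)}
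\le C\big(\mu^{\frac{s-k}2}+\|V_0'-V_0\|_{H^k}\big),\qquad s-2\le k\le s-1 .
\end{equation}
On the interval of Theorem~\ref{thm:LWP}, one may take $\cB=\cD(\cK_0,M)$ and any $\mu>0$. If $\gamma_+\ne\gamma_-$, then $b_2\neq0$, so the power of $\mu$ is optimal for every $\varepsilon$. If $\gamma_+=\gamma_-$, the term $\mu^{(s-k)/2}$ can be omitted.
\end{cor}

\begin{remark}
The slow unknowns $(\rho,y,w,u)$ of \cite{BCG2} are obtained from $V$ by a smooth change of variables. The cases $k=s-1$ and $k=s-2$ of \eqref{main4} thus give the two rates of \cite[Theorem 3.2]{BCG2} without the assumptions \eqref{old}. Here the constant $C$ also multiplies the initial error.
\end{remark}

\section{Proof of Theorem \ref{thm:LWP}}\label{sec:LWP}

In this section $\tau\in(0,\infty]^2$. Vanishing relaxation times are treated in Section~\ref{sec:boundary}.

Let $U$ be an $H^s$ solution on $[0,T]$ with values in a compact set $\cK\subset\Omega$, and suppose that $\|\nabla U\|_{L^1_T(L^\infty)}\le L$. Unless stated otherwise, the constants $c,C>0$ depend on $\cK$, $L$ and the Sobolev indices, but not on $\tau$ or $T$. Smooth functions of the state are cut off outside a neighbourhood of $\cK$, so that Taylor's formula and Proposition~\ref{prop:calc} apply. In particular $\|W\|_{H^l}\asymp\|U-\bar U\|_{H^l}$ for $l\ge0$. We write $J=(1-\Delta)^{1/2}$.

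\subsection{Pointwise estimates}

The two mechanisms play the same role in this subsection, so in the proofs we assume $\tau_1\le\tau_2$.

\begin{lemma}\label{lem:point}
Let $\emptyset\ne I\subset\{1,2\}$ and $\tau_I=\max_{i\in I}\tau_i$. At every $x\in\R^d$,
\begin{equation}\label{layer}
|\phi_I(t)|\le Ce^{-ct/\tau_I}|\phi_I(0)|
+C\int_0^te^{-c(t-t')/\tau_I}\Big(|\nabla U|+\sum_{i\notin I}|r_i|\Big)dt'.
\end{equation}
Consequently,
\begin{equation}\label{BV}
\|r\|_{L^1_T(L^\infty)}+\|\partial_tU\|_{L^1_T(L^\infty)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sysU} and \eqref{gap},
\[
\partial_tg_I\le-\sum_{i\in I}\frac{m_i\phi_i^2}{\tau_i}+C\sqrt{g_I}\Big(|\nabla U|+\sum_{i\notin I}|r_i|\Big),
\qquad \sum_{i\in I}\frac{m_i\phi_i^2}{\tau_i}\ge\frac{2c}{\tau_I}\,g_I .
\]
Integrating the resulting inequality for $\sqrt{g_I}$ gives \eqref{layer}.

Take $I=\{1,2\}$ in \eqref{layer}, divide by $\tau_2$, take the supremum in $x$ and integrate in time. This bounds $r_2$ in $L^1_T(L^\infty)$. The same operation with $I=\{1\}$ and $\tau_1$ then bounds $r_1$. The bound on $\partial_tU$ follows from \eqref{sysU}.
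\end{proof}

We call a smooth $2\times2$ matrix $\Gamma=\Gamma(U)$ \emph{admissible} if $\Gamma\be_i=m_iN\be_i+O(|\phi_i|)$ for $i=1,2$. We shall use two such matrices:
\[
\Gamma_0=N\diag(m_1,m_2)\qquad\text{and}\qquad\Gamma_1=-(D_\zeta\psi)^{\mathsf T}.
\]
For an admissible $\Gamma$, evaluated at $U(t,x)$, consider the ordinary differential equations
\begin{align}
\partial_t\omega+\Gamma\Lambda\omega&=f,\label{ode1}\\
\partial_t\chi+\Lambda\Gamma^{\mathsf T}\chi&=\Lambda h,\qquad\chi(0)=0.\label{ode2}
\end{align}
Below, $*$ denotes convolution in time on $[0,t]$.

\begin{lemma}\label{lem:ode}
There is a function $\beta\ge0$ of time only, depending on $\tau$ but with $\|\beta\|_{L^1(0,\infty)}\le C$, such that at every $x$
\[
|\omega(t)|\le C|\omega(0)|+C\int_0^t|f|,\qquad
|\Lambda\omega|\le\beta\,|\omega(0)|+\beta*|f|,\qquad
|\chi|\le\beta*|h| .
\]
\end{lemma}

\begin{proof}
Suppose first that $f=0$, and let $Q=N^{-1}\omega\cdot\omega$. Since $\Gamma\Lambda\omega=\Gamma_0\Lambda\omega+O(|r||\omega|)$,
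\[
\partial_tQ\le-2\sum_i\frac{m_i\omega_i^2}{\tau_i}+C(|r|+|\partial_tU|)\,Q .
\]
By \eqref{BV}, this gives $|\omega(t)|\le Ce^{-ct/\tau_2}|\omega(0)|$. Next, the first row of \eqref{ode1} reads
\[
\partial_t\omega_1+\Big(\frac{m_1N_{11}}{\tau_1}+O(|r_1|)\Big)\omega_1=O\Big(\frac{|\omega_2|}{\tau_2}\Big).
\]
Using \eqref{BV} again, we obtain $|\Lambda\omega(t)|\le\beta(t)|\omega(0)|$, where
\[
\beta=C(\beta_1+\beta_2+\beta_1*\beta_2),\qquad\beta_i(t)=\tau_i^{-1}e^{-ct/\tau_i}.
\]
The argument applies from any initial time, so Duhamel's formula gives the bounds on $\omega$ for general $f$.

The argument also applies when the coefficients are read backwards in time, since \eqref{BV} is unchanged. Fix $t$ and a unit vector $\xi\in\R^2$, and solve $-\partial_{t'}\omega+\Gamma\Lambda\omega=0$ on $[0,t]$ with $\omega(t)=\xi$. Then $|\Lambda\omega(t')|\le\beta(t-t')$ and $\partial_{t'}(\omega\cdot\chi)=\Lambda\omega\cdot h$. Hence $|\xi\cdot\chi(t)|\le(\beta*|h|)(t)$.
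\end{proof}

\subsection{Energy estimates}

Consider the linear operator
\[
\cP w=\partial_tw+B^j(W)\partial_jw-\sum_i\frac{w_{\phi_i}}{\tau_i}\,q_i(W).
\]
The system \eqref{sysW} is $\cP W=0$.

\begin{lemma}\label{lem:L2}
If $w\in C([0,T];L^2)$ and $\cP w\in L^1_T(L^2)$, then for $t\le T$
\[
\|w\|_{L^\infty_t(L^2)}+\|\Lambda^{1/2}w_\phi\|_{L^2_t(L^2)}\le C\big(\|w(0)\|_{L^2}+\|\cP w\|_{L^1_t(L^2)}\big).
\]
\end{lemma}

\begin{proof}
We multiply by $Gw$ and integrate, which is justified by Friedrichs' mollification lemma. The remainder in \eqref{Gq} contributes $O(|r_i||w|^2)$. Thus
\[
\frac d{dt}\int Gw\cdot w+c\|\Lambda^{1/2}w_\phi\|_{L^2}^2
\le C\|(\partial_tU,\nabla U,r)\|_{L^\infty}\|w\|_{L^2}^2+C\|\cP w\|_{L^2}\|w\|_{L^2}.
\]
We conclude by \eqref{BV} and Gronwall's lemma.
\end{proof}

The constants in the next proposition do not depend on any Sobolev norm of the solution. This is what allows large data.

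\begin{prop}\label{prop:tame}
Let $l\ge s$ and $W\in C([0,T];H^l)$. For $t\le T$,
\begin{align}
\|r\|_{L^1_t(H^{l-1})}&\le C\Big(\|W(0)\|_{H^{l-1}}+\int_0^t\|W\|_{H^l}\Big),\label{tame1}\\
\|W\|_{L^\infty_t(H^l)}+\|\Lambda^{1/2}\phi\|_{L^2_t(H^l)}
&\le C\Big(\|W(0)\|_{H^l}+\int_0^t\|\nabla W\|_{L^\infty}\|r\|_{H^{l-1}}\Big).\label{tame2}
\end{align}
\end{prop}

\begin{proof}
Put $F=-B^j\partial_jW$. Then $\partial_tV=F_V$ and $\partial_t\phi+\Gamma_0\Lambda\phi=F_\phi$. By Proposition~\ref{prop:calc},
\[
\|F\|_{H^{l-1}}\le C\|W\|_{H^l}+C\|\nabla W\|_{L^\infty}\|W\|_{H^{l-1}} .
\]
The Littlewood--Paley block $\Delta_n\phi$ solves \eqref{ode1} with $\Gamma=\Gamma_0$ and $f=\Delta_nF_\phi-[\Delta_n,\Gamma_0]r$. Apply Lemma~\ref{lem:ode}, take the $L^2$ norm in $x$, and then the $\ell^2$ norm in $n$ with weight $2^{n(l-1)}$. We estimate the commutator by \eqref{comLP}, applied to $\Gamma_0-\Gamma_0(\bar U)$. Since $\|\beta\|_{L^1}\le C$, we get for every $\eta>0$
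\begin{multline*}
\|W(t)\|_{H^{l-1}}+\|r\|_{L^1_t(H^{l-1})}\le C\|W(0)\|_{H^{l-1}}+C\int_0^t\|W\|_{H^l}+C\eta\|r\|_{L^1_t(H^{l-1})}\\
+C_\eta\int_0^t\|(\nabla W,r)\|_{L^\infty}\|W\|_{H^{l-1}} .
\end{multline*}
Choose $\eta$ with $C\eta\le1/2$. Gronwall's lemma and \eqref{BV} give \eqref{tame1}.

Next, $\cP J^lW=-[J^l,B^j]\partial_jW+\sum_i[J^l,q_i]r_i$. By the Kato--Ponce estimate \eqref{KP},
\[
\|\cP J^lW\|_{L^2}\le C\|(\nabla W,r)\|_{L^\infty}\|W\|_{H^l}+C\|\nabla W\|_{L^\infty}\|r\|_{H^{l-1}} .
\]
Lemma~\ref{lem:L2}, Gronwall's lemma and \eqref{BV} give \eqref{tame2}.
\end{proof}

If $|\nabla U|\le A$ on $[0,T]\times\R^d$, we may insert \eqref{tame1} into \eqref{tame2} and use Gronwall's lemma. This yields, for $l\ge s$,
\begin{equation}\label{tame3}
\|U-\bar U\|_{L^\infty_T(H^l)}+\|\Lambda^{1/2}\phi\|_{L^2_T(H^l)}+\|r\|_{L^1_T(H^{l-1})}
\le C(\cK,A,T,l)\,\|U_0-\bar U\|_{H^l}.
\end{equation}

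\subsection{The uniform time of existence}

Let $U_0\in\cD(\cK_0,M)$. Choose a compact neighbourhood $\mathcal C\subset(0,1)\times\R^{2+d}$ of the projection of $\cK_0$ on the variables $V$, and set
\[
\cK=\{U\in\Omega:\ V\in\mathcal C,\ \sigma\ge\min_{\cK_0}\sigma-1\}.
\]
This set is compact by Proposition~\ref{prop:inv}. For $\delta_0\in(0,1]$, let $T'>0$ be the supremum of the times $t$ such that the solution exists on $[0,t]$, stays in $\cK$, and satisfies $\int_0^t\|W\|_{H^s}\le\delta_0$.

The stiff terms do not act on $V$, and they increase $\sigma$. Hence, on $[0,T')$,
\[
|\partial_tV|\le C(\cK)|\nabla U|,\qquad\partial_t\sigma\ge-C(\cK)|\nabla U| .
\]
We can therefore fix $\delta_0$, depending only on $\cK_0$, so that on $[0,T')$ the solution stays in a compact subset of the interior of $\cK$ and one may take $L=1$.

On this interval \eqref{tame1} gives $\|r\|_{L^1_t(H^{s-1})}\le C(M+1)$. Since $\|\nabla W\|_{L^\infty}\le C\|W\|_{H^s}$, \eqref{tame2} and Gronwall's lemma then give
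\[
\|W(t)\|_{H^s}\le M':=CMe^{C(M+1)},\qquad t<T'.
\]
Set $T=\delta_0/(2M')$. If $T'\le T$, the solution continues beyond $T'$ by Proposition~\ref{prop:kato}, and the conditions defining $T'$ remain true slightly after $T'$. This is a contradiction, so $T'>T$. Finally \eqref{main1} follows from \eqref{tame3}. This proves Theorem~\ref{thm:LWP} for $\tau\in(0,\infty]^2$.

\section{Proof of Theorem \ref{thm:relax}}\label{sec:relax}

Let $\cR_+=\cR\cap(0,\infty]^2$. In this section we assume only that $\cR_+\times\cB$ is controlled on $[0,T]$. Constants depend on $\cK$, $M_1$, the Sobolev indices and an upper bound for $T$. Until Section~\ref{sec:boundary}, the parameters lie in $\cR_+$. By \eqref{tame3},
\begin{equation}\label{BVs}
\|r\|_{L^1_T(H^{s-1})}+\|\partial_tU\|_{L^1_T(H^{s-1})}\le C .
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{lem:odeHk}
Let $|k|\le s$ and $t\le T$. Solutions of \eqref{ode1} and \eqref{ode2} in $C([0,T];H^k)$ satisfy
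\[
\|\Lambda\omega\|_{L^1_t(H^k)}\le C\big(\|\omega(0)\|_{H^k}+\|f\|_{L^1_t(H^k)}\big),\qquad
\|\chi\|_{L^1_t(H^k)}\le C\|h\|_{L^1_t(H^k)} .
\]
\end{lemma}

\begin{proof}
For $k=0$ this follows from Lemma~\ref{lem:ode}. In general, let $J_\nu=(1-\nu^2\Delta)^{1/2}$. The functions $J_\nu^k\omega$ and $J_\nu^k\chi$ solve the same equations, with $f$ and $h$ replaced by
\[
J_\nu^kf-[J_\nu^k,\Gamma]\Lambda\omega\qquad\text{and}\qquad J_\nu^kh-[J_\nu^k,\Gamma^{\mathsf T}]\chi .
\]
By \eqref{com2}, the $L^2$ norms of the commutators are at most $C\nu\|J_\nu^k\Lambda\omega\|_{L^2}$ and $C\nu\|J_\nu^k\chi\|_{L^2}$. We apply the case $k=0$ and absorb these terms by fixing $\nu$ small, independently of $\tau$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $|k|\le s-1$. Suppose that $w\in C([0,T];H^k)$ solves $\cP w=Zw+f$, where $Z$ is a matrix with $\|Z\|_{L^1_T(H^{s-1})}\le C$. Then
\[
\|w\|_{L^\infty_T(H^k)}\le C\big(\|w(0)\|_{H^k}+\|f\|_{L^1_T(H^k)}\big).
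\]
\end{lemma}

\begin{proof}
We have $\partial_tw_\phi+\Gamma_0\Lambda w_\phi=(\cP w-B^j\partial_jw)_\phi$. Since $|k-1|\le s$, Lemma~\ref{lem:odeHk} and \eqref{prod} give
\[
\|\Lambda w_\phi\|_{L^1_t(H^{k-1})}\le C\|w(0)\|_{H^k}+C\int_0^t\big(\|w\|_{H^k}+\|\cP w\|_{H^k}\big).
\]
By \eqref{com1} with $\nu=1$,
\[
\|\cP J^kw\|_{L^2}\le\|\cP w\|_{H^k}+C\|w\|_{H^k}+C\|\Lambda w_\phi\|_{H^{k-1}} .
\]
Finally $\|Zw\|_{H^k}\le C\|Z\|_{H^{s-1}}\|w\|_{H^k}$ by \eqref{prod}. We conclude by Lemma~\ref{lem:L2} and Gronwall's lemma.
\end{proof}

\subsection{Dependence on the data and on the relaxation times}

Let $U=U^\tau[U_0]$ and $U'=U^{\tau'}[U_0']$. Primes refer to the second solution. The difference $w=W-W'$ satisfies
\[
\cP w=-\big(B^j(W)-B^j(W')\big)\partial_jW'+\sum_ir_i'\big(q_i(W)-q_i(W')\big)
+\sum_i\Big(\frac1{\tau_i}-\frac1{\tau_i'}\Big)\phi_i'\,q_i(W).
\]
By \eqref{BVs}, the first two terms have the form $Zw$ with $\|Z\|_{L^1_T(H^{s-1})}\le C$. By \eqref{prod}, the $H^k$ norms of $W-W'$ and $U-U'$ are equivalent. Thus Lemma~\ref{lem:lin} gives
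\begin{equation}\label{crude}
\|U-U'\|_{L^\infty_T(H^k)}\le C\|U_0-U_0'\|_{H^k}+C\sum_i\Big|\frac1{\tau_i}-\frac1{\tau_i'}\Big|,\qquad|k|\le s-1.
\end{equation}
This proves \eqref{main3} on $\cR_+$. For small relaxation times, the dependence on $\tau$ in \eqref{crude} has to be improved.

\begin{prop}\label{prop:lip}
Suppose that $U_0=U_0'$, that $\tau$ and $\tau'$ differ only in their $i$-th entry, and that $\tau_i,\tau_i'\le1$. Then
\[
\|V-V'\|_{L^\infty_T(H^{s-2})}+\|U-U'\|_{L^1_T(H^{s-2})}\le C|\tau_i-\tau_i'| .
\]
\end{prop}

\begin{proof}
The segment from $\tau$ to $\tau'$ lies in $\cR_+$. By subdividing it and adding the estimates, we may assume that $|\tau_i-\tau_i'|\le(\tau_i\tau_i')^2$. Let $\tilde U=U-U'$. Then \eqref{crude} gives
\begin{equation}\label{quad}
\|\tilde U\|_{L^\infty_T(H^{s-1})}^2\le C|\tau_i-\tau_i'| .
\end{equation}
Subtracting the two systems \eqref{sysU}, we find
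\[
\partial_t\tilde U+A^j(U)\partial_j\tilde U=Z_1\tilde U+\big(0,\Lambda(D\psi(U)\tilde U+h)\big).
\]
Here $Z_1\tilde U=-(A^j(U)-A^j(U'))\partial_jU'$, with $\|Z_1\|_{L^\infty_T(H^{s-1})}\le C$, and
\[
h=(\tau_i'-\tau_i)\,m_i(U')\,r_i'\,\be_i+\psi(U)-\psi(U')-D\psi(U)\tilde U .
\]
Since $H^{s-1}$ is an algebra, \eqref{BVs} and \eqref{quad} give $\|h\|_{L^1_T(H^{s-1})}\le C|\tau_i-\tau_i'|$.

We remove the singular source $\Lambda h$ with the corrector $\chi$ defined by
\[
\partial_t\chi=\Lambda(D_\zeta\psi(U)\chi+h),\qquad\chi(0)=0 .
\]
This is \eqref{ode2} with $\Gamma=\Gamma_1$, so Lemma~\ref{lem:odeHk} gives
\begin{equation}\label{chi}
\|\chi\|_{L^1_T(H^{s-1})}\le C|\tau_i-\tau_i'| .
\end{equation}
The function $z=\tilde U-(0,\chi)$ vanishes at $t=0$ and satisfies
\[
\partial_tz+A^j\partial_jz-(0,\Lambda D\psi(U)z)=Z_1z+f,\qquad f=Z_1(0,\chi)-A^j\partial_j(0,\chi).
\]
By \eqref{chi}, $\|f\|_{L^1_T(H^{s-2})}\le C|\tau_i-\tau_i'|$.

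Now let $w=\Theta(U)z$, so that $w_\phi=D\phi(U)z$. For $n=1,2$ we have
\[
(\Lambda D\psi(U)z)_n=m_nw_{\phi_n}/\tau_n+r_n\nabla m_n\cdot z .
\]
It follows that
\[
\cP w=\Theta f+\Theta Z_1z+(\partial_t\Theta+B^j\partial_j\Theta)z+\sum_{n=1}^2\frac{r_n}{m_n}(\nabla m_n\cdot z)\,q_n .
\]
By \eqref{BVs}, the right-hand side is $\Theta f+Zw$ with $\|Z\|_{L^1_T(H^{s-1})}\le C$. Since $s>3/2$, we have $|s-2|\le s-1$, and Lemma~\ref{lem:lin} gives $\|z\|_{L^\infty_T(H^{s-2})}\le C|\tau_i-\tau_i'|$. The slow component of $z$ is $V-V'$, and $\tilde U=z+(0,\chi)$. Together with \eqref{chi}, this proves the proposition.
\end{proof}

The quantity $|(1+\tau_i)^{-1}-(1+\tau_i')^{-1}|$ is comparable to $|\tau_i-\tau_i'|$ on $[0,1]$ and to $|1/\tau_i-1/\tau_i'|$ on $[1,\infty]$. We change one parameter at a time, using Proposition~\ref{prop:lip} in the first range and \eqref{crude} in the second. This proves \eqref{main2} on $\cR_+$ for $k=s-2$.

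\subsection{Vanishing relaxation times}\label{sec:boundary}

Let $\tau^*\in\cR\setminus\cR_+$ and $I=I(\tau^*)$. We write $U_\flat=(V,(\zeta_i)_{i\notin I})$. Note that $\Pi_IU$ is a smooth function of $U_\flat$ alone. Let $\tau\to\tau^*$ in $\cR_+$, with $\tau_i=\tau_i^*$ for $i\notin I$, and fix $s'\in(d/2+1,s)$.

The family $U^\tau-\bar U$ is Cauchy in $L^1_T(H^{s-2})$ and bounded in $L^\infty_T(H^s)$. By \eqref{sys}, $\partial_tU^\tau_\flat$ is bounded in $L^\infty_T(H^{s-1})$. For functions with values in a Banach space, one has
\begin{equation}\label{time}
\|f\|_{L^\infty(0,T)}\le\eta^{-1}\|f\|_{L^1(0,T)}+\eta\|\partial_tf\|_{L^\infty(0,T)},\qquad0<\eta\le T.
\end{equation}
By \eqref{time} and interpolation, $U^\tau_\flat-\bar U_\flat$ converges in $C([0,T];H^{s'})$. Hence $\Pi_IU^\tau$ converges in the same sense to some $\hat U$, with $\phi_I(\hat U)=0$ and $\hat U(0)=\Pi_IU_0$.

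By \eqref{gap} and \eqref{BVs}, $\|U^\tau-\Pi_IU^\tau\|_{L^1_T(L^2)}\le C\tau_I$. Therefore $U^\tau-\hat U\to0$ in $L^1_T(H^{s'})$. It follows that $\hat U$ takes its values in $\cK$ and that $\|\hat U-\bar U\|_{L^\infty_T(H^s)}\le M_1$. The equations of $U_\flat$ contain no singular term and pass to the limit. Thus $\hat U$ is an $H^{s'}$ solution of $(BN_{\tau^*})$. By the uniqueness and continuation statements of Proposition~\ref{prop:kato}, $U^{\tau^*}$ exists on $[0,T]$ and equals $\hat U$.

We have shown that \emph{if $\cR_+\times\cB$ is controlled, then so is $\cR\times\cB$, with the same $\cK$ and $M_1$}. By lower semicontinuity of the norms, \eqref{main3} and the case $k=s-2$ of \eqref{main2} extend to $\cR$. So does \eqref{tame3}, once the terms with $\tau_i=0$ are omitted. Taking $\cR=[0,\infty]^2$ completes the proof of Theorem~\ref{thm:LWP}.

Interpolation with the $H^s$ bound gives \eqref{main2} for all $k\in[s-2,s]$. Finally, \eqref{K} is a symmetric system for $V$ alone, and $U^0$ is a smooth function of $V^0$. The proof of \eqref{crude}, applied to this system without stiff terms, gives \eqref{main3} with $\|V_0-V_0'\|_{H^k}$ on the right. Theorem~\ref{thm:relax} is proved.

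\section{Proof of Theorem \ref{thm:life}}

Let $I=I(\tau^*)$ and $\cR_\delta=\{\tau:\dist(\tau,\tau^*)\le\delta\}$. We take $\delta\le\delta_*$, where $\delta_*\le1/2$ is so small that the $\tau_i$ with $i\notin I$ are bounded away from zero on $\cR_{\delta_*}$. For $i\in I$ we have $\tau_i\le2\delta$ on $\cR_\delta$.

\begin{lemma}\label{lem:close}
Let $0<t_0\le T'\le T$ and $0\le s'<s$. If $\cR_\delta\times\cB$ is controlled on $[0,T']$, then on $\cR_\delta\times\cB$
\[
\|V^\tau-V^{\tau^*}\|_{L^\infty(0,T';H^{s'})}+\|U^\tau-U^{\tau^*}\|_{L^\infty(t_0,T';H^{s'})}\le\varpi(\delta).
\]
The function $\varpi$ tends to zero with $\delta$ and depends only on $\cK,M_1,\tau^*,t_0,T,s'$.
\end{lemma}

\begin{proof}
By \eqref{main2}, \eqref{time} with $\eta=\min(t_0,\sqrt\delta)$, and interpolation, $U^\tau_\flat-U_\flat^{\tau^*}$ obeys such a bound on $[0,T']$. Hence so does $\Pi_IU^\tau-U^{\tau^*}$. If $I\neq\emptyset$, taking the $L^2$ norm in \eqref{layer} gives
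\[
\|(U^\tau-\Pi_IU^\tau)(t)\|_{L^2}\le C\big(e^{-ct/\delta}+\delta\big)
\]
for positive relaxation times. This extends to $\cR_\delta$ by Section~\ref{sec:boundary}. We conclude by interpolation with the $H^s$ bound.
\end{proof}

\begin{proof}[Proof of the first assertion]
We use a continuation argument in the spirit of \cite{Yong}. Let $T_0$ be the time given by Theorem~\ref{thm:LWP}. We may assume $T_0<T$. Consider the conditions
\begin{equation}\label{star}
U\in\cK_1,\qquad|\nabla U|\le A .
\end{equation}
Choose the compact set $\cK_1\subset\Omega$ and $A,\eta>0$ so that, for all $U_0\in\cB$, \eqref{star} holds for every $U^\tau$ on $[0,T_0]$, and also for every function within distance $\eta$ of $U^{\tau^*}(t)$ in $W^{1,\infty}$, for $t\le T$.

Suppose that, for some $t\in[T_0,T)$, all solutions with $\tau\in\cR_\delta\cap(0,\infty]^2$ and $U_0\in\cB$ exist and satisfy \eqref{star} on $[0,t]$. By \eqref{tame3}, they are bounded in $H^s$ by a constant $M_2$ independent of $t$ and $\delta$. Apply Theorem~\ref{thm:LWP} at time $t$ to data in $\cD(\cK_1,M_2)$, and then Section~\ref{sec:boundary}. We find that $\cR_\delta\times\cB$ is controlled on $[0,T']$, where $T'=\min(t+T_1,T)$, and where $T_1>0$ and the bounds are independent of $t$ and $\delta$.

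We now use Lemma~\ref{lem:close} with $t_0=T_0$ and $s'>d/2+1$. If $\delta$ is small, independently of $t$, then $\|U^\tau-U^{\tau^*}\|_{W^{1,\infty}}\le\eta$ on $[T_0,T']$. So \eqref{star} holds on $[0,T']$. Starting from $t=T_0$, we reach $T$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of the second assertion]
Enlarge $\cK_0$ and $M$ if necessary. By continuous dependence for the fixed system $(BN_{\tau^*})$, the set $\{\tau^*\}\times\cB$ is controlled on $[0,T]$ for a small $H^s$ ball $\cB$ centred at $U_0$. By the first assertion, so is $\cR_\delta\times\cB$ for small $\delta$. Lemma~\ref{lem:close} and \eqref{main3} give the required convergence with $L^2$ in place of $H^s$.

It remains to control the high frequencies, for which we follow the principle of \cite{ABITZ}. Let $U_0'$ lie in the ball concentric with $\cB$ of half its radius, and let $f=U_0'-\bar U$. For $n$ large, independently of $U_0'$, the truncated datum $\bar U+S_nf$ belongs to $\cB$. We compare $U^\tau[U_0']$ with $U^\tau[\bar U+S_nf]$ by \eqref{main3} with $k=0$, and bound the latter by \eqref{tame3} with $l=s+1$. Uniformly in $\tau\in\cR_\delta$, this gives
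\[
2^{ns}\|\Delta_n(U^\tau[U_0']-\bar U)\|_{L^\infty_T(L^2)}\le Cc_n(f),\qquad
c_n(f):=2^{ns}\|f-S_nf\|_{L^2}+2^{-n}\|S_nf\|_{H^{s+1}} .
\]
The $c_n$ are seminorms and $\sum_{n\ge0}c_n(f)^2\le C\|f\|_{H^s}^2$. For large $n_1$, the blocks $n\ge n_1$ therefore contribute at most
\[
C\Big(\sum_{n\ge n_1}c_n(U_0-\bar U)^2\Big)^{1/2}+C\|U_0'-U_0\|_{H^s}
\]
to the $H^s$ norm of either solution. The first term tends to zero as $n_1\to\infty$. Together with the convergence in $L^2$, this proves the convergence in $H^s$.
\end{proof}

\section{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor}}

\subsection{Proof of Theorem \ref{thm:sharp}}

We consider a sound wave of frequency $\lambda$. It produces entropy in \eqref{BN} but not in \eqref{K}, and this forces the two solutions apart.

Let $\lambda\ge\lambda_0$ and $a=a_0\lambda^{-s}$, where $\lambda_0\ge1$ is large and $a_0>0$ is small, both independent of $\tau$. Put $\bar c=\bar v\sqrt{-(p^\eq)'(\bar v)}$. Let $U_0$ coincide with $\bar U$ except for its velocity $u_0$, which is a real gradient field with
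\[
\|u_0\|_{L^2}=a,\qquad\operatorname{supp}\hat u_0\subset\{\lambda\le|\xi|\le\lambda+(\bar cT)^{-1}\}.
\]
Then $\phi(U_0)=0$, and $U_0\in\cD(\cK_0,M)$ for small $a_0$. We use \eqref{main3} with $U_0'=\bar U$ and index $-1/2$, then \eqref{tame3}, and interpolate. For all $\tau\in[0,\infty]^2$ we obtain
\begin{equation}\label{size}
\|U^\tau-\bar U\|_{L^\infty_T(H^l)}\le C_l\,a\lambda^l,\qquad l\ge-\tfrac12 .
\end{equation}
In particular $\|U^\tau-\bar U\|_{W^{1,\infty}}\le Ca_0$.

\medskip
\noindent\emph{Step 1: the equilibrium solution oscillates.}
For $U^0$ we have $y=\bar y$ and $\sigma=\bar\sigma$ by \eqref{entropy}. Hence $\zeta=\zeta^\eq(v)$ and $p=p^\eq(v)$. By \eqref{size}, the quantities $\partial_tv-\bar v\Div u$ and $\partial_tu-(\bar c^2/\bar v)\nabla v$ are $O(a_0a)$ in $L^\infty_T(L^2)$. The energy estimate for linear acoustics gives
\[
\zeta_i^0(t)-\bar\zeta_i=\frac{b_i\bar v}{\bar c}\,\sin(\bar ct|D|)\,|D|^{-1}\Div u_0+O(a_0a)\qquad\text{in }L^\infty_T(L^2),
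\]
where $|D|=\sqrt{-\Delta}$ and $\||D|^{-1}\Div u_0\|_{L^2}=a$. Let $t_*=\pi/(\bar c\lambda)$ and $t_n=(n+\frac12)t_*$. If $t_n\le T$, then $(-1)^n\sin(\bar ct_n|\xi|)\ge\cos1>\frac12$ on the support of $\hat u_0$. For small $a_0$ we deduce
\begin{equation}\label{osc}
\|\zeta_i^0(t_{n+1})-\zeta_i^0(t_n)\|_{L^2}\ge ca\qquad\text{whenever }n\ge0,\ t_{n+1}\le T.
\end{equation}

\medskip
\noindent\emph{Step 2: the error controls the dissipation.}
Let $k\le0$ and $\mathcal E=\lambda^{-k}\|V^\tau-V^0\|_{L^\infty_T(H^k)}$. We use the classical entropy relative to the constant state $\bar U$:
\[
\cH(U)=\rho\Big(e-\bar e+\tfrac12|u|^2+\bar p(v-\bar v)-\bar\theta(\sigma-\bar\sigma)-\bar E_y(y-\bar y)\Big).
\]
It vanishes at $\bar U$ together with its gradient. By \eqref{sys} and \eqref{entropy},
\[
\partial_t\cH+\Div\big(\cH u+(p-\bar p)u\big)=-\bar\theta\rho\,(\phi_1D_t\zeta_1+\phi_2D_t\zeta_2).
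\]
For $U^0$ the right-hand side vanishes. For $U^\tau$ both terms in the last parentheses are nonnegative, and the $i$-th equals $\tau_i(D_t\zeta_i)^2/m_i$. Write $\Pi=\Pi_{\{1,2\}}$, so that $\cH(U)=\cH(\Pi U)+\bar\theta\rho\,g_{\{1,2\}}(U)$. The two solutions have the same initial value, hence
\[
c\|(U^\tau-\Pi U^\tau)(t)\|_{L^2}^2+c\tau_i\|D_t\zeta_i^\tau\|_{L^2_t(L^2)}^2
\le\int\big(\cH(\Pi U^0)-\cH(\Pi U^\tau)\big)(t)\,dx .
\]
The function $\cH\circ\Pi$ depends only on $V$ and has a critical point at $\bar V$. The integrand is therefore $F(V^0,V^\tau)\cdot(V^0-V^\tau)$, with $F$ smooth and $F(\bar V,\bar V)=0$. By \eqref{size}, $\|F(V^0,V^\tau)\|_{H^{-k}}\le Ca\lambda^{-k}$, so the integral is at most $Ca\mathcal E$. The same duality gives $\|V^\tau-V^0\|_{L^2}^2\le Ca\mathcal E$. Altogether,
\begin{equation}\label{diss}
\|U^\tau-U^0\|_{L^\infty_T(L^2)}^2+\tau_i\|D_t\zeta_i^\tau\|_{L^2_T(L^2)}^2\le Ca\mathcal E .
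\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.}
We have $\|u^\tau\cdot\nabla\zeta_i^\tau\|_{L^2}\le Ca$. Comparing $\zeta_i^0$ with $\zeta_i^\tau$ in \eqref{osc} gives
\[
ca\le C\sqrt{a\mathcal E}+\sqrt{t_*}\,\|D_t\zeta_i^\tau\|_{L^2(t_n,t_{n+1};L^2)}+Ct_*a .
\]
For large $\lambda_0$ the last term can be absorbed, and there are at least $T/(2t_*)$ admissible indices $n$. We square, average over $n$ and use \eqref{diss}. This gives $a^2\le Ca\mathcal E(1+t_*^2/\tau_i)$, that is,
\begin{equation}\label{lower}
\|V^\tau-V^0\|_{L^\infty_T(H^k)}\ge ca\lambda^k\min(1,\tau_i\lambda^2),\qquad k\le0 .
\end{equation}
The choice $\lambda=\lambda_0$ gives the lower bound $c\tau_i$ for all $k\le0$, hence for all $k\le s$.

The choice $\lambda=\lambda_0\tau_i^{-1/2}$ gives the lower bound $ca\lambda^k=c'\tau_i^{(s-k)/2}$ for $k\le0$. For $0<k\le s$ and the same $\lambda$, we use \eqref{lower} in $L^2$, interpolation, and \eqref{size} with $l=-1/2$:
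\[
ca\le\|V^\tau-V^0\|_{L^\infty_T(H^k)}^{\frac1{1+2k}}\,\big(Ca\lambda^{-1/2}\big)^{\frac{2k}{1+2k}} .
\]
This again gives the lower bound $ca\lambda^k$. Theorem~\ref{thm:sharp} follows by taking the better of the two choices of $\lambda$.

\subsection{Proof of Corollary \ref{cor}}

Write $\langle f\rangle=y_+f_++y_-f_-$. For perfect gases with $\theta_+=\theta_-$, we have
\[
p=\frac{\langle R\rangle}{\langle\cv\rangle}\,\frac ev,\qquad
\alpha_+\alpha_-\,\delta p=p\,(\alpha^\eq-\alpha_+),\qquad\text{where }\alpha^\eq=\frac{y_+R_+}{\langle R\rangle}.
\]
In particular $p$ depends only on $V$. For $\tau_1\in(0,\infty]$, the solution $U^{(\tau_1,0)}$ is thus obtained by taking
\begin{equation}\label{edge}
V^{(\tau_1,0)}=V^0
\end{equation}
and solving the linear transport equation $D_t\alpha_+=p(\alpha^\eq-\alpha_+)/\tau_1$. Along a trajectory $\alpha^\eq$ is constant, and $\alpha_+$ stays between $\alpha^\eq$ and its initial value. Together with the usual $H^s$ estimate for transport equations, this shows that $\{(\tau_1,0)\}\times\cB$ is controlled on $[0,T]$.

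By Theorem~\ref{thm:life} and the compactness of $[0,\infty]$, the set $([0,\infty]\times[0,\mu_0])\times\cB$ is controlled for some $\mu_0>0$. On the interval of Theorem~\ref{thm:LWP} this holds with $\mu_0=\infty$. We apply \eqref{main2} to the datum $U_0'$, with $\tau=(\mu\varepsilon,\mu)$ and $\tau'=(\mu\varepsilon,0)$. In view of \eqref{edge} and of the case $\tau=0$ of \eqref{main3}, we obtain \eqref{main4}.

At equilibrium, with $y$ and $\sigma$ fixed, $\alpha_+$ is constant and $\theta$ is proportional to $v^{-\langle R\rangle/\langle\cv\rangle}$. Therefore, at $\bar U$,
\[
b_1=0,\qquad
b_2=\frac{y_-}{v}\Big(R_--\cv_-\frac{\langle R\rangle}{\langle\cv\rangle}\Big)
=\frac{y_+y_-\cv_+\cv_-}{v\langle\cv\rangle}\,(\gamma_--\gamma_+).
\]
If $\gamma_+\ne\gamma_-$, Theorem~\ref{thm:sharp} applies with $i=2$. If $\gamma_+=\gamma_-$, then $p=(\gamma_+-1)e/v$ on all of $\Omega$, so $V^\tau=V^0$ for every $\tau$. This proves Corollary~\ref{cor}.

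\section{Appendix}

We first recall the classical results used above.

\begin{prop}[\cite{Kato}; {\cite[Chapter 10]{BS}}]\label{prop:kato}
Consider a quasilinear symmetric hyperbolic system whose coefficients and source are smooth on an open set $\mathcal U\ni0$, the source vanishing at $0$. Let $s>d/2+1$, and let $W_0\in H^s$ take its values in a compact subset of $\mathcal U$.

There is a unique maximal solution in $C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. If $T^*<\infty$, then the solution leaves every compact subset of $\mathcal U$ or its gradient is unbounded. Higher Sobolev regularity of $W_0$ persists on $[0,T^*)$. For $T<T^*$, the map from the datum to the solution in $C([0,T];H^s)$ is defined and continuous on an $H^s$ neighbourhood of $W_0$.
\end{prop}

\begin{prop}[{\cite[Chapter 2]{BCD}}; \cite{KP}]\label{prop:calc}
For $l\ge0$ and smooth $F$ with $F(0)=0$,
\[
\|fg\|_{H^l}\le C\big(\|f\|_{L^\infty}\|g\|_{H^l}+\|g\|_{L^\infty}\|f\|_{H^l}\big),\qquad
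\|F(f)\|_{H^l}\le C(\|f\|_{L^\infty})\|f\|_{H^l}.
\]
Moreover,
\begin{align}
\|fg\|_{H^k}&\le C\|f\|_{H^l}\|g\|_{H^k}&&(l>d/2,\ |k|\le l),\label{prod}\\
\|[J^l,f]g\|_{L^2}&\le C\big(\|\nabla f\|_{L^\infty}\|g\|_{H^{l-1}}+\|f\|_{H^l}\|g\|_{L^\infty}\big)&&(l>0).\label{KP}
\end{align}
\end{prop}

We also need some variants of standard commutator estimates. Let $(\Delta_n)_{n\ge-1}$ be the inhomogeneous Littlewood--Paley blocks of \cite{BCD}, and let $S_n=\sum_{-1\le n'<n}\Delta_{n'}$.

\begin{lemma}
For $l>0$ and $\eta>0$,
\begin{equation}\label{comLP}
\Big(\sum_n4^{nl}\|[\Delta_n,f]g\|_{L^2}^2\Big)^{1/2}\le\eta\|f\|_{L^\infty}\|g\|_{H^l}+C_\eta\|f\|_{H^l}\|g\|_{L^\infty}.
\end{equation}
For $s>d/2+1$, $0<\nu\le1$ and $J_\nu=(1-\nu^2\Delta)^{1/2}$,
\begin{align}
\|[J_\nu^k,f]g\|_{L^2}&\le C\nu\|f\|_{H^s}\|J_\nu^{k-1}g\|_{L^2}&&(1-s\le k\le s),\label{com1}\\
\|[J_\nu^k,f]g\|_{L^2}&\le C\nu\|f\|_{H^s}\|J_\nu^{k}g\|_{L^2}&&(|k|\le s).\label{com2}
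\end{align}
\end{lemma}

\begin{proof}
Fix $n_0\ge5$ and split $f=S_{n-n_0}f+(f-S_{n-n_0}f)$. The commutator with the first part involves only $g_n=\sum_{|n'-n|\le2}\Delta_{n'}g$. By the mean value theorem and Bernstein's inequality, its $L^2$ norm is at most
\[
C2^{-n}\|\nabla S_{n-n_0}f\|_{L^\infty}\|g_n\|_{L^2}\le C2^{-n_0}\|f\|_{L^\infty}\|g_n\|_{L^2}.
\]
The commutator with the second part is at most $C\|f-S_{n-n_0}f\|_{L^2}\|g\|_{L^\infty}$. Since $l>0$, its weighted $\ell^2$ norm is at most $C2^{n_0l}\|f\|_{H^l}\|g\|_{L^\infty}$. Taking $n_0$ large gives \eqref{comLP}.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $1-s\le k\le s$,
\[
\frac{|\langle\xi\rangle^k-\langle\xi'\rangle^k|}{\langle\xi'\rangle^{k-1}}
\le C|\xi-\xi'|+C|\xi-\xi'|^s\big(\langle\xi\rangle^{1-s}+\langle\xi'\rangle^{1-s}\big).
\]
Indeed, if $\langle\xi\rangle/\langle\xi'\rangle\in[1/2,2]$, this is the mean value theorem. If $\langle\xi\rangle>2\langle\xi'\rangle$, the left-hand side is at most $\langle\xi\rangle^s\langle\xi'\rangle^{1-s}$, and $\langle\xi\rangle\le2|\xi-\xi'|$. If $\langle\xi'\rangle>2\langle\xi\rangle$, it is at most $\langle\xi'\rangle^s\langle\xi\rangle^{1-s}$, and $\langle\xi'\rangle\le2|\xi-\xi'|$.

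We apply this inequality to $(\nu\xi,\nu\xi')$ in the Fourier expression of the commutator. By the inequalities of Young and Cauchy--Schwarz,
\[
\|[J_\nu^k,f]g\|_{L^2}\le C\Big(\nu\big\||\xi|\hat f\big\|_{L^1}
+\nu^s\big\||\xi|^s\hat f\big\|_{L^2}\big\|\langle\nu\xi\rangle^{1-s}\big\|_{L^2}\Big)\|J_\nu^{k-1}g\|_{L^2}.
\]
The factor in parentheses is at most $C(\nu+\nu^{s-d/2})\|f\|_{H^s}$, which proves \eqref{com1}. This implies \eqref{com2} for $0\le k\le s$. The case $k<0$ follows because $J_\nu^kfJ_\nu^{-k}-f$ and $J_\nu^{-k}fJ_\nu^k-f$ are adjoint for real $f$.
\end{proof}

\end{document}
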